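\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Span}{\mathbb{S}\mathrm{pan}}
\newcommand{\hto}{\nrightarrow}

\title{Characterizing Spans by Reduction to the Terminal Object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Aleiferi's characterization of the double categories of spans as Cartesian double categories. The statement printed in 2018 is false without a correction due to Hoshino and Nasu, and we prove the corrected theorem. Its central step, that every span tabulates the horizontal arrow it defines, is reduced to the uniqueness of tabulators over the terminal object. The argument also shows that the hypothesis added by Hoshino and Nasu is needed only for arrows into the terminal object, and that it can then take the place of unit-purity.
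\end{abstract}

\section{Introduction}

Bicategories of spans were identified among Cartesian bicategories by Lack, Walters, and Wood in \cite{LWW}. They used two axioms: every comonad has an Eilenberg-Moore object, and every left adjoint is comonadic. Niefield then constructed in \cite{Nie} a comparison functor $C:\Span(D_0)\to\D$ for any fibrant double category $\D$ whose vertical category $D_0$ has pullbacks. Aleiferi combined these ideas in her thesis. Its main result, \cite[Theorem 5.3.2]{Ale}, describes the double categories of spans as the Cartesian, fibrant, unit-pure ones that have strong Eilenberg-Moore objects for co-pointed endomorphisms.

Five years later, Hoshino and Nasu \cite{HN} pointed out that the double category of relations has all of these properties too. What is missing is a counterpart of the second axiom of \cite{LWW}: every vertical arrow must be what they call \emph{copointalic}. They obtained the corrected theorem from their general theory of relations relative to a factorization system. We prove it directly, keeping all three of the equivalent conditions in the thesis. The third one also needs a small repair, namely a terminal object. Example~\ref{ex:counter} shows that neither change can be avoided.

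The heart of the theorem is that every span of vertical arrows is the tabulator of its image under $C$. Our observation is that this has to be known only for spans from the terminal object to itself. Given any other span, we compare it with the tabulator of its image, and push both forward to the terminal object. There they become two tabulators of a single horizontal arrow, so the comparison is invertible. This replaces the main calculation of \cite{Ale}, and it leads to a fourth equivalent condition with fewer axioms.

The reader is expected to know the definitions of double category, double functor, and vertical transformation. The only results we quote are general facts about double categories from \cite{Shu} and \cite{GP}, stated in Section 2. In that section we also recall Eilenberg-Moore objects. Section 3 contains the one lemma that we need about Cartesian double categories. In Section 4 we construct tabulators, carry out the reduction to the terminal object, and prove the theorem. We end by comparing the proof with the earlier ones.

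\section{Double Categories}

Double categories and double functors are pseudo. A double category $\D$ has a category $D_0$ of objects and vertical arrows, a category $D_1$ of horizontal arrows and cells, and a unit functor $U:D_0\to D_1$. Juxtaposition denotes composition in $D_0$ or $D_1$. The horizontal composite of $M:A\hto B$ and $N:B\hto X$ is $N\odot M$, and we suppress its associativity and unit constraints. We say that a cell
\[
\xymatrix{A\ar[d]_f\ar[r]^M|-@{|}\ar@{}[dr]|{\alpha} & X\ar[d]^g\\ B\ar[r]_N|-@{|} & Y}
\]
is a cell $\alpha:M\to N$ \textbf{over} $(f,g)$, or with \textbf{legs} $f$ and $g$. It is \textbf{globular} if its legs are identities. A cell $U_H\to F$ will be called a \textbf{cone} on $F$. The double category is \textbf{unit-pure} if every cell $U_H\to U_A$ has the form $U_h$.

We use the following case of the standard criterion for equivalences of double categories (\cite{GP}, \cite[Section 7]{Shu}). A double functor $C$ with $C_0$ the identity is an equivalence if $C_1$ is fully faithful and every horizontal arrow is globularly isomorphic to one in its image.

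\subsection{Fibrant Double Categories}

\begin{definition}
A cell $\gamma:M\to N$ over $(f,g)$ is \textbf{Cartesian} if, for all $h$ and $k$, each cell $L\to N$ over $(fh,gk)$ equals $\gamma\beta$ for exactly one $\beta$ over $(h,k)$. Reversing vertical arrows and cells gives the definition of an \textbf{op-Cartesian} cell. We call $\D$ \textbf{fibrant} if for all $N:B\hto Y$, $f:A\to B$, and $g:X\to Y$ there is a Cartesian cell into $N$ over $(f,g)$.
\end{definition}

We freely use the immediate consequences of this definition. Both classes of cells contain the invertible cells and are closed under composition. A Cartesian cell with invertible legs is invertible. Two op-Cartesian cells with the same domain and legs differ by a unique globular isomorphism, and dually for Cartesian cells.

\begin{proposition}[{\cite[Theorem 4.1 and its proof, Proposition 6.4]{Shu}}]\label{prop:shulman}
In a fibrant double category, each vertical arrow $f:A\to B$ has associated horizontal arrows $f_*:A\hto B$ and $f^*:B\hto A$, and two factorizations of $U_f$,
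\[
U_A\xrightarrow{\ \eta_f\ }f_*\xrightarrow{\ \rho_f\ }U_B
\qquad\text{and}\qquad
U_A\xrightarrow{\ \eta^f\ }f^*\xrightarrow{\ \rho^f\ }U_B,
\]
where $\eta_f,\rho^f$ lie over $(1,f)$ and $\rho_f,\eta^f$ lie over $(f,1)$. For $f=1_A$ we take all four cells to be the identity of $U_A$. Whenever the composites are defined:
\begin{enumerate}
\item[i.] $\eta_g\odot 1_M\odot\eta^f:M\to g_*\odot M\odot f^*$ is op-Cartesian over $(f,g)$;
\item[ii.] $\rho^g\odot 1_M\odot\rho_f:g^*\odot M\odot f_*\to M$ is Cartesian over $(f,g)$.
\end{enumerate}
Moreover, double functors between fibrant double categories preserve Cartesian and op-Cartesian cells.
\end{proposition}

In particular, a span $r=(A\xleftarrow{r_1}R\xrightarrow{r_2}X)$ in $D_0$ determines a horizontal arrow and an op-Cartesian cone on it, with legs $r_1$ and $r_2$:
\[
C(r)={r_2}_*\odot r_1^*,\qquad \zeta_r=\eta_{r_2}\odot\eta^{r_1}:U_R\to C(r).
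\]

\subsection{Eilenberg-Moore Objects}

Let $\D$ be fibrant.

\begin{definition}[\cite{Ale}]
A \textbf{co-pointed endomorphism} is a horizontal arrow $P:A\hto A$ with a globular cell $\epsilon:P\to U_A$. A \textbf{coalgebra} is a cone $\theta:U_E\to P$ such that $\epsilon\theta=U_u$ for some $u:E\to A$; both legs of $\theta$ are then $u$. It is an \textbf{Eilenberg-Moore object} if every coalgebra equals $\theta U_b$ for a unique vertical arrow $b$. An Eilenberg-Moore object is \textbf{strong} if there is a globular isomorphism $u_*\odot u^*\cong P$.
\end{definition}

The definition in \cite{Ale} does not specify this isomorphism, so we allow an arbitrary one. To ask that the canonical cell $u_*\odot u^*\to P$ be invertible is to ask that $\theta$ be op-Cartesian. In that case we speak of an \textbf{op-Cartesian Eilenberg-Moore object}. Our theorem covers both readings.

For a vertical arrow $f$, the endomorphism $C(f,f)=f_*\odot f^*$ is co-pointed by the unique globular cell $\epsilon$ with $\epsilon\zeta_{(f,f)}=U_f$.

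\begin{definition}[cf.\ \cite{HN}]
The arrow $f$ is \textbf{copointalic} if $\zeta_{(f,f)}$ is an Eilenberg-Moore object of $C(f,f)$.
\end{definition}

When Eilenberg-Moore objects are op-Cartesian, the uniqueness of op-Cartesian cells shows that $f$ is copointalic exactly when it is the leg of some Eilenberg-Moore object.

\section{Cartesian Double Categories}

\begin{definition}[\cite{Ale}]
A double category $\D$ is \textbf{Cartesian} if $\D\to\D\times\D$ and $\D\to\mathbf 1$ have right adjoints in the 2-category of double categories, double functors, and vertical transformations.
\end{definition}

In this case $D_0$ and $D_1$ have finite products, which are preserved by the source, target, and unit functors. We write $p_i$ for the projections in $D_0$, $\pi_i$ for those in $D_1$, and $t_A:A\to I$ for the arrow to the terminal object of $D_0$. Thus $U_I$ is terminal in $D_1$. If $\D$ is also fibrant, then Proposition~\ref{prop:shulman} applies to the double functor $\times$, so products of Cartesian cells are Cartesian and products of op-Cartesian cells are op-Cartesian.

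\begin{lemma}\label{lem:proj}
Let $M:B\hto X$ be a horizontal arrow in a Cartesian and fibrant double category.
\begin{enumerate}
\item[i.] If $f:B\to A$, and $\gamma:M'\to U_A\times M$ is Cartesian over $(\langle f,1\rangle,1)$, then $\pi_2\gamma$ is op-Cartesian.
\item[ii.] If $g:X\to Y$, and $\gamma:M'\to M\times U_Y$ is Cartesian over $(1,\langle 1,g\rangle)$, then $\pi_1\gamma$ is op-Cartesian.
\end{enumerate}
\end{lemma}

\begin{proof}
The second statement is the first with the horizontal direction reversed and the factors exchanged. For the first, put $N=U_A\times M$, $s=\langle f,1\rangle$, $t=t_A$, and $k=t\times 1_X$. The projection $\pi_2:N\to M$ factors as
\[
U_A\times M\xrightarrow{\ \eta_t\times 1\ }t_*\times M\xrightarrow{\ \rho_t\times 1\ }U_I\times M\xrightarrow{\ \cong\ }M.
\]
The first cell is op-Cartesian over $(1,k)$ and the other two are Cartesian. Hence $\pi_2=\chi(\eta_k\odot 1_N)$ for a Cartesian cell $\chi$ whose legs are the projections $A\times B\to B$ and $I\times X\to X$. We may take $\gamma=1_N\odot\rho_s$. The square below commutes by the interchange law.
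\[
\xymatrixcolsep{1.5cm}
\xymatrix{
N\odot s_*\ar[r]^-{1\odot\rho_s}\ar[d]_{\eta_k\odot 1} & N\ar[d]_{\eta_k\odot 1}\ar[dr]^{\pi_2}\\
k_*\odot N\odot s_*\ar[r]_-{1\odot\rho_s} & k_*\odot N\ar[r]_-{\chi} & M}
\]
The bottom row is Cartesian with legs $1_B$ and $I\times X\to X$, so it is invertible. The left side is op-Cartesian, and therefore so is $\pi_2\gamma$.
\end{proof}

\section{Spans}

For a category $\E$ with pullbacks, $\Span(\E)$ has vertical category $\E$, and its horizontal arrows are spans, composed by pullback. If $r$ and $s$ are spans with vertices $R$ and $S$, then a cell $r\to s$ over $(f,g)$ is an arrow $a:R\to S$ with $s_1a=fr_1$ and $s_2a=gr_2$.

\subsection{Tabulators}

\begin{definition}
A \textbf{tabulator} of $F$ is a cone $\iota:U_T\to F$ such that every cone on $F$ equals $\iota U_b$ for a unique vertical arrow $b$. It is \textbf{strong} if it is op-Cartesian.
\end{definition}

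The comparison $b$ between two tabulators of $F$ is invertible. In particular, if one of them is strong then all are.

\begin{remark}\label{rem:em}
Let $P$ be co-pointed. Every cone on $P$ is a coalgebra if $\D$ is unit-pure. The same holds if $\D$ is Cartesian and $P:I\hto I$, because $U_I$ is terminal. In either case, the Eilenberg-Moore objects of $P$ are exactly its tabulators.
\end{remark}

The endomorphism $P$ in the next proof is the one called $G(F)$ in \cite[Section 5.1]{Ale}, following \cite[Theorem 4.3]{LWW}. We need only its coalgebras.

\begin{proposition}\label{prop:tab}
A Cartesian and fibrant double category with op-Cartesian Eilenberg-Moore objects for co-pointed endomorphisms has strong tabulators.
\end{proposition}

\begin{proof}
Given $F:A\hto X$, choose Cartesian cells
\begin{align*}
\gamma_1&:M\to F\times U_X &&\text{over }(1_{A\times X},\langle 1_X,1_X\rangle),\\
\gamma_2&:P\to U_A\times M &&\text{over }(\langle p_1,1_{A\times X}\rangle,1_{A\times X}).
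\end{align*}
Then $P:A\times X\hto A\times X$, and the cell
\[
\gamma=(1\times\gamma_1)\gamma_2:P\to U_A\times F\times U_X
\]
is Cartesian. Write $\gamma=\langle\alpha,\kappa,\beta\rangle$. These components lie over $(p_1,p_1)$, $(p_1,p_2)$, and $(p_2,p_2)$. The outer two make $P$ co-pointed, with $\epsilon=\langle\alpha,\beta\rangle:P\to U_A\times U_X\cong U_{A\times X}$. The middle one is $\kappa=(\pi_1\gamma_1)(\pi_2\gamma_2)$, which is op-Cartesian by Lemma~\ref{lem:proj}.

Let $\phi$ be a cone on $F$ with legs $a$ and $x$. A coalgebra $\theta$ with $\kappa\theta=\phi$ is precisely a cone on $P$ with both legs $\langle a,x\rangle$ such that
\[
\gamma\theta=\langle U_a,\phi,U_x\rangle.
\]
Since $\gamma$ is Cartesian, there is exactly one of these. So $\theta\mapsto\kappa\theta$ is a bijection from coalgebras of $P$ to cones on $F$, and it commutes with precomposition by the cells $U_b$. It therefore takes an op-Cartesian Eilenberg-Moore object of $P$ to an op-Cartesian tabulator of $F$.
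\end{proof}

We come to the reduction to the terminal object.

\begin{lemma}\label{lem:key}
Let $\D$ be a fibrant double category with strong tabulators, and let $I$ be terminal in $D_0$. If $\zeta_{(t_R,t_R)}$ is a tabulator for every object $R$, then every op-Cartesian cone is a tabulator.
\end{lemma}

\begin{proof}
The claim holds for cones on a horizontal arrow $K:I\hto I$, since an op-Cartesian cone $U_R\to K$ is $\zeta_{(t_R,t_R)}$ followed by an isomorphism.

Now let $\zeta:U_R\to F$ be an op-Cartesian cone on any $F:A\hto X$. Take a strong tabulator $\iota$ of $F$, write $\zeta=\iota U_e$, and let $\sigma$ be an op-Cartesian cell out of $F$ over $(t_A,t_X)$:
\[
\xymatrixcolsep{1.2cm}
\xymatrix{U_R\ar[r]^{U_e}\ar@/_1.3pc/[rr]_{\zeta} & U_T\ar[r]^{\iota} & F\ar[r]^{\sigma} & K.}
\]
Both $\sigma\zeta$ and $\sigma\iota$ are op-Cartesian cones on $K:I\hto I$, so both are tabulators of $K$. Their comparison $e$ is therefore invertible, and $\zeta=\iota U_e$ is a tabulator.
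\end{proof}

\subsection{The Beck-Chevalley Condition and the Functor $C$}

Let $\D$ be fibrant. Consider vertical arrows $A\xrightarrow{f}Z\xleftarrow{g}B$ and a span $q=(A\xleftarrow{q_1}Q\xrightarrow{q_2}B)$ with $fq_1=gq_2$. This square gives a cone over $(q_1,q_2)$,
\[
\omega=(\eta^gU_{q_2})\odot(\eta_fU_{q_1}):U_Q\to g^*\odot f_*.
\]
Factoring $\omega$ through $\zeta_q$ gives the canonical globular cell ${q_2}_*\odot q_1^*\to g^*\odot f_*$. The \textbf{Beck-Chevalley condition} says that for every pullback square this cell is invertible or, equivalently, that $\omega$ is op-Cartesian.

The two propositions below are known; see \cite{Nie} and \cite[Section 5.2]{Ale}. We include proofs to keep the argument complete.

\begin{proposition}\label{prop:bc}
If $\D$ is fibrant, unit-pure, and has strong tabulators, then $D_0$ has pullbacks and the Beck-Chevalley condition holds.
\end{proposition}

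\begin{proof}
There is a Cartesian cell $g^*\odot f_*\to U_Z$ over $(f,g)$. So cones on $g^*\odot f_*$ over $(q_1,q_2)$ correspond to cells $U_Q\to U_Z$ over $(fq_1,gq_2)$. By unit-purity there is no such cone unless $fq_1=gq_2$, and then there is exactly one, which must be $\omega$. Thus a cone on $g^*\odot f_*$ is a tabulator if and only if its legs form a pullback of $f$ and $g$. Since tabulators exist and are op-Cartesian, both claims follow.
\end{proof}

\begin{proposition}\label{prop:C}
If $\D$ is fibrant, $D_0$ has pullbacks, and the Beck-Chevalley condition holds, then $r\mapsto C(r)$ extends to a double functor $C:\Span(D_0)\to\D$ which is the identity on $D_0$.
\end{proposition}

\begin{proof}
For a cell $a:r\to s$ over $(f,g)$, let $C(a)$ be the unique cell over $(f,g)$ with
\begin{equation}\label{eq:C}
C(a)\,\zeta_r=\zeta_s\,U_a.
\end{equation}
This is functorial and preserves horizontal units. For composable spans $r$ and $s$, let $q_1,q_2$ be the projections of the pullback of $r_2$ and $s_1$, with cone $\omega$ as above. By the interchange law,
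\begin{equation}\label{eq:comp}
(\zeta_sU_{q_2})\odot(\zeta_rU_{q_1})=(\eta_{s_2}\odot 1\odot\eta^{r_1})\,\omega.
\end{equation}
This cone is op-Cartesian and has the same legs as $\zeta_{s\odot r}$. So there is a unique globular isomorphism $C(s\odot r)\to C(s)\odot C(r)$ whose composite with $\zeta_{s\odot r}$ is \eqref{eq:comp}.

Each axiom for these isomorphisms equates two cells with the same legs out of some $C(w)$, so it can be checked after composing with $\zeta_w$. For naturality in $a:r\to r'$ and $b:s\to s'$, both sides become $(\zeta_{s'}U_{bq_2})\odot(\zeta_{r'}U_{aq_1})$. For associativity, both become the horizontal composite of the three cones $\zeta$, each precomposed with $U$ of its projection from the iterated pullback. For the unit laws, both become $\zeta_r$.
\end{proof}

\subsection{The Characterization of Spans}

\begin{theorem}\label{thm:main}
For a double category $\D$, the following are equivalent.
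\begin{enumerate}
\item $\D$ is equivalent to $\Span(\E)$ for a category $\E$ with finite limits.
\item $\D$ is Cartesian, fibrant, and unit-pure, every co-pointed endomorphism has a strong Eilenberg-Moore object, and every vertical arrow is copointalic.
\item $\D$ is fibrant, $D_0$ has a terminal object and pullbacks, the Beck-Chevalley condition holds, and $C:\Span(D_0)\to\D$ is an equivalence.
\item $\D$ is Cartesian and fibrant, every co-pointed endomorphism has an op-Cartesian Eilenberg-Moore object, and every $t_A:A\to I$ is copointalic.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1\Rightarrow 2)$ The conditions are invariant under equivalence, so let $\D=\Span(\E)$. It is Cartesian, because finite products of spans are formed componentwise and commute with pullbacks. It is fibrant, with Cartesian cells given by pullback along $f\times g$, and we can take $f_*=(1,f)$ and $f^*=(f,1)$. A cone on a span $r$ is just an arrow into its vertex, so $\D$ is unit-pure. Under $C(r)\cong r$, the cone $\zeta_r$ is the identity of the vertex, so it is a tabulator. By Remark~\ref{rem:em}, every vertical arrow is copointalic. Finally, a co-pointed span has the form $(u,u)$, and $\zeta_{(u,u)}$ is a strong Eilenberg-Moore object for it.

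$(2\Rightarrow 4)$ Let $P$ be co-pointed, and take a globular isomorphism $\phi:C(u,u)\to P$. By Remark~\ref{rem:em}, Eilenberg-Moore objects and tabulators agree. Since $u$ is copointalic, $\zeta_{(u,u)}$ is a tabulator. Hence $\phi\zeta_{(u,u)}$ is an op-Cartesian tabulator of $P$, and so an op-Cartesian Eilenberg-Moore object.

$(4\Rightarrow 3)$ Strong tabulators exist by Proposition~\ref{prop:tab}, and each $\zeta_{(t_R,t_R)}$ is a tabulator by Remark~\ref{rem:em}. By Lemma~\ref{lem:key}, every op-Cartesian cone is a tabulator. For the identity cones $U_A\to U_A$, this says that $\D$ is unit-pure. Propositions~\ref{prop:bc} and~\ref{prop:C} now give pullbacks, the Beck-Chevalley condition, and the double functor $C$.

Every horizontal arrow $F$ is globularly isomorphic to $C(q)$, where $q$ is the span of legs of a strong tabulator of $F$. For spans $r$ and $s$, the cone $\zeta_r$ is op-Cartesian and $\zeta_s$ is a tabulator, so there are bijections
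\begin{align*}
\{\text{cells }C(r)\to C(s)\text{ over }(f,g)\}
&\cong\{\text{cones }U_R\to C(s)\text{ over }(fr_1,gr_2)\}\\
&\cong\{a:R\to S\mid s_1a=fr_1,\ s_2a=gr_2\}.
\end{align*}
By \eqref{eq:C}, their composite is inverse to $a\mapsto C(a)$. Thus $C_1$ is fully faithful, and $C$ is an equivalence.

$(3\Rightarrow 1)$ Take $\E=D_0$.
\end{proof}

Conditions 1--3 are those of \cite[Theorem 5.3.2]{Ale}, with the last clause of 2 and the terminal object in 3 added. (Fibrancy is implicit in the original condition 3, since it is needed to define $C$.) Both additions hold in every $\Span(\E)$ with $\E$ finitely complete, and the theorem fails without either of them.

\begin{example}\label{ex:counter}
The following counterexample to the original condition 2 is from \cite{HN}. The double category of sets, functions, and relations is Cartesian, fibrant, and unit-pure. A co-pointed relation on $A$ is the diagonal of a subset of $A$, and the inclusion of that subset gives an op-Cartesian Eilenberg-Moore object. If condition 1 held, then $\E$ would be equivalent to the category of sets. But there are only two relations $1\hto 1$, and infinitely many non-isomorphic spans of sets $1\hto 1$.

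For condition 3, let $\E$ be the discrete category with two objects, which has pullbacks. Then $\Span(\E)$ satisfies all of condition 3 except for the existence of a terminal object, and for that reason it does not satisfy condition 1.
\end{example}

\section{Conclusion}

\subsection{A Comparison with the Earlier Proofs}

Our outline is that of \cite{LWW} and \cite{Ale}: obtain tabulators from Eilenberg-Moore objects, obtain pullbacks from tabulators, and show that $C$ is an equivalence. The main difference is in the proof that every span is a tabulator. In \cite[Lemma 5.3.1]{Ale}, following \cite{LWW}, one returns to the construction of tabulators and calculates
\[
G({r_2}_*\odot r_1^*)\cong\langle r_1,r_2\rangle_*\odot\langle r_1,r_2\rangle^*,
\]
using the product functor and the Beck-Chevalley condition for three auxiliary pullback squares. To finish, one needs $\langle r_1,r_2\rangle$ to be copointalic, which is where the missing hypothesis enters. Lemma~\ref{lem:key} uses no binary products, no pullbacks, and no Beck-Chevalley condition, and it does not depend on how the tabulators were constructed.

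The second difference is in that construction. In \cite{Ale}, $G$ is made into a functor with values in a category of co-pointed endomorphisms and shown to be a right adjoint, and $F$ is then recovered from $G(F)$ by a separate chain of isomorphisms. Here one bijection and Lemma~\ref{lem:proj} are enough, and they show that the tabulating cell itself is op-Cartesian.

The approach of \cite{HN} gives much more than the theorem on spans, and it requires correspondingly more theory. It goes through stable factorization systems, comprehension schemes, and the discreteness of objects, which is used to turn horizontal arrows $A\hto X$ into horizontal arrows $A\times X\hto I$. None of these is needed above.

Lastly, condition 4 does not assume unit-purity, and it asks only the arrows $t_A$ to be copointalic. The first of these savings has a bicategorical precedent in \cite[Proposition 3.1]{LWW}, where comonadicity of the maps to the terminal object is used to show that the bicategory of maps is locally essentially discrete. Lemma~\ref{lem:key} shows that these same arrows control all spans.

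\end{document}
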